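\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}_n}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Eu}[2]{\langle #1,#2\rangle}

\title[Finite type classification of real $C$-, $G$-patterns]{A uniform proof of the finite type classification of real $C$-, $G$-patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akagi and Chen proved that a connected real skew-symmetric matrix has finite and sign-coherent $C$-, $G$-patterns throughout its mutation class exactly when it is mutation-equivalent to a Coxeter quiver. We give a short proof of both implications which treats all types at once. It needs no computer calculation, no classification of mutation-finite or $2$-finite quivers, and no theorem on integer cluster algebras. The only external input is the textbook theory of finite Coxeter groups.
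\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Two basic theorems on cluster algebras are the classification of finite type by Dynkin diagrams \cite{FZ03} and the sign-coherence \cite{DWZ10,GHKK18} of the $C$-, $G$-matrices of \cite{FZ07}. The recursions for these matrices still make sense when the exchange matrix has real entries, but sign-coherence may then fail. Akagi and Chen \cite{AC25} determined when the real patterns are both finite and sign-coherent. The answer is the list of finite Coxeter diagrams, including $H_3$, $H_4$ and $I_2(m)$.

\subsection{Purpose and related works}
Our aim is to derive this classification directly from the mutation rule.

\subsubsection*{Earlier proofs}
The proof in \cite{AC25} starts from the classification of mutation-finite quivers with real weights \cite{FT23}. The quivers which come from integer matrices are then handled by \cite{FZ03} and \cite{GHKK18}. The types $H_3$ and $H_4$ are checked by computer, one initial matrix at a time. For initial quivers which are orientations of these two diagrams, the $c$-vectors had been found in \cite{DT24}.

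Recently, Akagi and Yurikusa \cite[Thm.~3.13]{AY26} gave a second proof of the ``only if'' part, which avoids \cite{FT23}. It passes through another classification, namely an extension to real weights of the $2$-finiteness criterion of \cite{FZ03}; see \cite[Thm.~2.4]{AY26}. They take the ``if'' part from \cite{AC25}. They also show that it is enough to assume finiteness for one initial matrix. We neither use nor reprove this refinement and their criterion.

\subsubsection*{Sources of the method}
Several ingredients below are adapted from earlier work, although we prove each one in the form we need.
\begin{itemize}
\item The description of $c$-vectors in Section~\ref{sec:roots} is modeled on that of Speyer and Thomas \cite{ST13}, who treat acyclic integer matrices by exceptional sequences in a derived category. We replace the category by a total order on the roots. The order comes from the reflections of \cite{BGP73}, and the accompanying bilinear forms were used for general Coxeter groups in \cite{RS11}.
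\item The recursion in Lemma~\ref{lem:posdef} is that of Ringel's cluster-additive functions \cite{Rin11}. Similar passages from periodicity to positive definiteness appear in \cite[\S9]{Reu12} for friezes and in \cite[Prop.~3.12]{AY26} for rank $2$. Excluding non-oriented cycles is also a step in \cite{FZ03}.
\item The rank $2$ formulas and their periodicity are known \cite{MO24,AC25}. Comparing the signs of additional rows under all mutations is the idea of Reading's mutation fan \cite{Rea14}. Our use of polygons follows the theory of the numbers game \cite{Eri96}. Expressions of the shape \eqref{eq:h} occur in the mutation rules behind the $E$-invariant \cite{DWZ10} and the $F$-invariant \cite{Cao23}.
\end{itemize}

\subsection{Main result}
We prove the following statement. The terminology is recalled in Section~\ref{sec:pre}.

\begin{theorem}[{\cite[Thm.~8.2]{AC25}}]\label{thm:main}
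Let $B\in\mathrm{M}_n(\R)$ be a skew-symmetric matrix with connected quiver $Q(B)$. The following conditions are equivalent.
\begin{itemize}
\item[($a$)] For every $B'$ mutation-equivalent to $B$, the $C$-pattern and the $G$-pattern with initial matrix $B'$ are sign-coherent, and this $C$-pattern is finite.
\item[($b$)] $Q(B)$ is mutation-equivalent to a Coxeter quiver, that is, one of type $A_n$, $B_n=C_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ or $I_2(m)$.
\end{itemize}
\end{theorem}

For $(a)\Rightarrow(b)$, the main observation is that any chosen vertex can be made a source by mutating the other vertices. A source lies on no cycle of the underlying graph, so an induction turns the quiver into a tree. This tree is positive definite.

For $(b)\Rightarrow(a)$, we first show that the $c$-vectors of a Coxeter quiver are roots. To reach the other initial matrices, we attach two frozen vertices and follow the weight of the arrow between them. The monotonicity of this one number gives the sign-coherence of both $C$- and $G$-matrices.

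\subsection{Structure of the paper}
Section~\ref{sec:pre} contains the definitions and the rank $2$ calculation. Section~\ref{sec:tree} proves $(a)\Rightarrow(b)$. Section~\ref{sec:roots} studies the $C$-pattern of a Coxeter quiver, and Section~\ref{sec:change} deduces $(b)\Rightarrow(a)$.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notations}
Throughout, $I=\{1,\dots,n\}$.
\begin{itemize}
\item We put $[a]_+=\max(a,0)$. This operation, and inequalities between vectors, are understood entrywise.
\item The standard column vectors are $\be_1,\dots,\be_n$. The identity matrix is $I_n$, and $J_k=I_n-2\be_k\be_k^\top$.
\item The matrices $X^{k\bullet}$ and $X^{\bullet k}$ keep only the $k$th row and the $k$th column of $X$, respectively, and are zero elsewhere.
\item For an integer $m\ge2$, we put $[m]=2\cos\frac{\pi}{m}$. Thus $[2]=0$, and $[m]\ge1$ for $m\ge3$.
\item $\T$ is the $n$-regular tree in which the edges at each vertex are labeled by $I$. The two ends of an edge labeled by $k$ are called \emph{$k$-adjacent}.
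\end{itemize}

\subsection{Matrix patterns and dualities}
The \emph{mutation} $\mu_k(B)=(b'_{ij})$ of a real skew-symmetric matrix $B$ of any size is the involution given by
\begin{equation}\label{eq:mut}
b'_{ij}=\begin{cases}-b_{ij}& k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+& k\notin\{i,j\}.\end{cases}
\end{equation}
We fix a \emph{$B$-pattern}, that is, a family of skew-symmetric matrices $B_t=(b_{ij;t})\in\mathrm{M}_n(\R)$, $t\in\T$, with $B_{t'}=\mu_k(B_t)$ for $k$-adjacent $t,t'$.

\begin{definition}
A \emph{tropical point} $x$ is a family of row vectors $x_t=(x_{j;t})_{j\in I}$, $t\in\T$, which mutate like an additional row of $B_t$. Namely, for $k$-adjacent $t,t'$ and $j\neq k$,
\begin{equation}\label{eq:row}
x_{k;t'}=-x_{k;t},\qquad x_{j;t'}=x_{j;t}+[x_{k;t}]_+[b_{kj;t}]_+-[-x_{k;t}]_+[-b_{kj;t}]_+.
\end{equation}
\end{definition}
One vector $x_s$ can be chosen freely and determines $x$. Each map $x_s\mapsto x_t$ is a homeomorphism of $\R^n$.

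\begin{definition}
Let $s\in\T$. The $i$th row of the \emph{$C$-matrix} $C^s_t$ is $x_t$, where $x$ is the tropical point with $x_s=\be_i^\top$. The columns of $C^s_t$ are the \emph{$c$-vectors}. The \emph{$G$-matrices} are given by $G^s_s=I_n$ and, for $k$-adjacent $t,t'$,
\begin{equation}\label{eq:G}
G^s_{t'}=G^s_t\bigl(J_k+[-B_t]_+^{\bullet k}\bigr)-B_s[-C^s_t]_+^{\bullet k}.
\end{equation}
The families $\mathbf{C}^s=\{C^s_t\}_t$ and $\mathbf{G}^s=\{G^s_t\}_t$ are the \emph{$C$-pattern} and the \emph{$G$-pattern} with initial matrix $B_s$. A vector $v$ is \emph{sign-coherent} if $v\ge0$ or $v\le0$. We call $\mathbf{C}^s$ sign-coherent if all columns of its matrices are so, and $\mathbf{G}^s$ sign-coherent if all rows of its matrices are so. A pattern is \emph{finite} if it contains only finitely many distinct matrices.
\end{definition}

For $k$-adjacent $t,t'$ and $\varepsilon=\pm1$, let $M=J_k+[\varepsilon B_t]_+^{k\bullet}$. From \eqref{eq:mut} and \eqref{eq:row}, we get
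\begin{equation}\label{eq:M}
M^2=I_n,\qquad B_{t'}=M^\top B_tM,\qquad x_{t'}=x_tM\ \text{ if }\varepsilon x_{k;t}\ge0.
\end{equation}
In particular, if the columns $\bc_j$ of $C^s_t$ satisfy $\varepsilon\bc_k\ge0$, then $C^s_{t'}=C^s_tM$ has the columns
\begin{equation}\label{eq:c}
\bc'_k=-\bc_k,\qquad \bc'_j=\bc_j+[\varepsilon b_{kj;t}]_+\bc_k\quad(j\ne k).
\end{equation}

\begin{lemma}[cf.~\cite{NZ12}]\label{lem:dual}
Suppose that the $c$-vectors of $\mathbf{C}^s$ are sign-coherent at all vertices before $t$ on the path from $s$ to $t$. Then
\[
B_t=(C^s_t)^\top B_sC^s_t,\qquad (G^s_t)^\top C^s_t=I_n.
\]
\end{lemma}
\begin{proof}
Both identities hold at $s$. Assume them at $t$, so that $B_sC^s_t=G^s_tB_t$. Let $t'$ be $k$-adjacent to $t$, and suppose $\varepsilon\bc_k\ge0$. The term $-B_s[-C^s_t]_+^{\bullet k}$ in \eqref{eq:G} is zero if $\varepsilon=1$, and equals $G^s_tB_t^{\bullet k}$ if $\varepsilon=-1$. In both cases $G^s_{t'}=G^s_tM^\top$. Now \eqref{eq:M} gives the identities at $t'$.
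\end{proof}
In \cite{AC25}, sign-coherent vectors are also required to be nonzero. By this lemma, that is automatic once $\mathbf{C}^s$ is sign-coherent in our sense.

\subsection{Quiver setting}\label{sec:quiver}
The quiver $Q(B)$ has an arrow $i\to j$ of \emph{weight} $b_{ij}$ whenever $b_{ij}>0$. For $K\subset I$, we write $B|_K$ for the principal submatrix on $K$. This restriction commutes with mutations at vertices of $K$. Mutations preserve the vertex sets of connected components. Let $A(B)$ be the symmetric matrix with diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$.

A mutation at a source only reverses the arrows at that vertex. Suppose that $Q(B|_K)$ is acyclic, and list $K$ so that all arrows point forward. We call the sequence of mutations in this order a \emph{round} on $K$. Each of them takes place at a source of the current quiver on $K$, and the whole round restores $B|_K$.

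A \emph{Coxeter quiver} is an orientation of one of the Coxeter diagrams named in Theorem~\ref{thm:main}, where an edge labeled by $m$ has weight $[m]$. These diagrams are trees, and the orientation does not affect the mutation class. Indeed, to reverse a single arrow $i\to j$ of a tree, perform a round on the set of vertices on the same side of this arrow as $i$.

The following classical facts are all that we import.

\begin{proposition}[{\cite[\S\S2.4--2.7, 5.4, 5.6, 6.4]{Hum90}}]\label{prop:cox}
Let $Q(B)$ be connected, with all weights of the form $[m]$. Put $(\beta,\gamma)=\beta^\top A(B)\gamma$.
\\
\textup{($a$)} $A(B)$ is positive definite if and only if $Q(B)$ is a Coxeter quiver.
\\
\textup{($b$)} In this case, the reflections $\rho_k(v)=v-(\be_k,v)\be_k$ generate a finite group $W$. The set of roots $\Phi=W\{\be_1,\dots,\be_n\}$ is stable under the reflection in any root. We have $\Phi=\Phi^+\sqcup-\Phi^+$, where $\Phi^+=\{\beta\in\Phi\mid\beta\ge0\}$, and $\rho_k$ permutes $\Phi^+\setminus\{\be_k\}$.
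\end{proposition}

\subsection{Rank 2 recursion}\label{sec:rank2}
Take a vertex $t_0\in\T$ and two indices, which we call $1,2$, such that $p=b_{12;t_0}\ge0$. Let $k_r=1$ for odd $r$ and $k_r=2$ for even $r$. Let $(t_r)_{r\in\Z}$ be the line in $\T$ on which $t_{r-1}$ and $t_r$ are $k_r$-adjacent. For a tropical point $x$, put $z_r=x_{k_r;t_{r-1}}$. At $t_{r-1}$, the $(k_r,k_{r+1})$th entry of the $B$-matrix is $p$, and the coordinates $k_r$, $k_{r+1}$ of $x$ are $z_r$, $-z_{r-1}$. So \eqref{eq:row} becomes
\begin{equation}\label{eq:z}
z_{r+1}+z_{r-1}=p[z_r]_+\qquad(r\in\Z).
\end{equation}
Suppose that $p=2\cos\theta$ with $0<\theta\le\frac\pi2$. Put $m=\lfloor\pi/\theta\rfloor$ and $u_r=\sin r\theta/\sin\theta$. If $z_1=a\ge0$ and $z_0=-b\le0$, then
\begin{equation}\label{eq:sin}
z_r=au_r+bu_{r-1}\qquad(0\le r\le m+1).
\end{equation}
This follows by induction, since $u_{r+1}+u_{r-1}=pu_r$ and the right-hand side is nonnegative for $1\le r\le m$.

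\begin{lemma}\label{lem:polygon}
Suppose that $p=[m]$.
\\
\textup{($a$)} Every solution of \eqref{eq:z} satisfies $z_{r+m+2}=z_r$. After a shift of the index, we have $z_{-1},z_0\le0$ and $z_1,\dots,z_m\ge0$.
\\
\textup{($b$)} Let $\hat B$ be a skew-symmetric matrix of any size with $\hat b_{12}=p$. The mutations at $k_1,\dots,k_{m+2}$ restore $\hat B$, with the indices $1$ and $2$ exchanged if $m$ is odd.
\end{lemma}
\begin{proof}
($a$) If all terms were positive, then \eqref{eq:z} would be linear and would give $z_{r+m}=-z_r$. Hence some $z_r\le0$. Then $z_{r-1}+z_{r+1}=0$, so two consecutive terms are nonpositive. Shift the index so that $z_{-1}=-a$ and $z_0=-b$ with $a,b\ge0$. Then $z_1=a$, and \eqref{eq:sin} gives the stated signs as well as $z_m=b$ and $z_{m+1}=-a$. Thus $z_{m+2}=-b$, and the sequence repeats.

($b$) The columns $1,2$ of each row $i\ne1,2$ give a solution of \eqref{eq:z}. So ($a$) settles the entries in the rows and columns $1,2$. Let $i,j\neq1,2$, with solutions $z$ and $w$. The $r$th mutation increases $\hat b_{ij}$ by
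\[
d_r=[z_r]_+[-w_r]_+-[-z_r]_+[w_r]_+=z_r[w_r]_+-[z_r]_+w_r.
\]
By \eqref{eq:z}, we have $pd_r=D_r-D_{r-1}$, where $D_r=z_rw_{r+1}-z_{r+1}w_r$. If $p>0$, the sum of the $d_r$ over a period is therefore zero. If $p=0$, the same holds because $m+2=4$ and $d_{r+2}=-d_r$.
\end{proof}

\section{From finite patterns to Coxeter quivers}\label{sec:tree}
In this section, we assume that $\mathbf{C}^s$ is finite and sign-coherent for every $s\in\T$. By Lemma~\ref{lem:dual}, the $B$-pattern is finite too. We will use twice that a point with a finite forward orbit under a bijection is periodic.

\subsection{Acyclic subquivers and weights}

\begin{lemma}\label{lem:posdef}
If $Q(B_s|_K)$ is acyclic, then $A(B_s|_K)$ is positive definite.
\end{lemma}
\begin{proof}
Suppose that the least eigenvalue $\lambda$ of $A=A(B_s|_K)$ is nonpositive. It has an eigenvector $v\ge0$, since replacing the entries of $v$ by their absolute values does not increase $v^\top Av$. Choose $i\in K$ with $v_i>0$, and let $x$ be the tropical point with $x_s=\be_i^\top$.

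Starting from $s$, repeat a fixed round on $K$. The mutation at $k$ negates $x_k$ and adds $|b_{kj;s}|[x_k]_+$ to $x_j$ for $j\in K\setminus\{k\}$. Since $\sum_{j\in K}|b_{kj;s}|v_j=(2-\lambda)v_k$, it changes $\sum_{j\in K}v_jx_j$ by
\begin{equation}\label{eq:incr}
v_k\bigl(2[-x_k]_+-\lambda[x_k]_+\bigr)\ge0.
\end{equation}
Every round acts on $(x_j)_{j\in K}$ by the same bijection. As $\mathbf{C}^s$ is finite, this vector returns to its initial value after some rounds. Hence all the increments \eqref{eq:incr} vanish. Now read the last of these rounds backwards. The mutations after the one at $i$ fix the vector, since they take place at zero coordinates. So $x_i=-1$ just before the mutation at $i$. The increment there is $2v_i>0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:weights}
Every weight of every $Q(B_s)$ has the form $[m]$ with $m\ge3$.
\end{lemma}
\begin{proof}
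Let $p=b_{12;s}>0$. By Lemma~\ref{lem:posdef} for $K=\{1,2\}$, we have $p<2$. Use the notation of Section~\ref{sec:rank2} with $t_0=s$. By \eqref{eq:sin}, applied to the first two rows of the $C$-matrices, the column $k_{m+1}$ of $C^s_{t_m}$ contains $u_{m+1}$ and $u_m$. If $\theta\neq\frac\pi m$, then $m\theta<\pi<(m+1)\theta<2\pi$, so $u_{m+1}<0<u_m$. This contradicts sign-coherence.
\end{proof}

\subsection{Reduction to a tree}

\begin{lemma}\label{lem:source}
Let $u\in K\subset I$. From any $B_s$, some sequence of mutations in $K\setminus\{u\}$ makes $u$ a source of the quiver on $K$.
\end{lemma}
\begin{proof}
As long as there is an arrow $k\to u$ with $k\in K$, mutate at such a vertex $k$. Suppose that this process never stops. Since the $B$-pattern is finite, some nonempty segment of the process leads from a matrix $B_t$ back to the same matrix. Let $i$ be the first index of this segment, and let $x$ be the tropical point with $x_t=\be_i^\top$.

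Starting from $t$, repeat the segment. Every repetition acts on row vectors by the same bijection. As $\mathbf{C}^t$ is finite, $x$ returns to $\be_i^\top$. However, each step is taken at some $k$ with $b_{ku}>0$, so it adds $[x_k]_+b_{ku}\ge0$ to $x_u$. The first step adds a positive number, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $Q(B_s|_K)$ be connected, and let $u\in K$. Some sequence of mutations in $K\setminus\{u\}$ turns the quiver on $K$ into a tree.
\end{proposition}
\begin{proof}
We use induction on $|K|$, the case $|K|=1$ being trivial. By Lemma~\ref{lem:source}, we may assume that $u$ is a source of the quiver on $K$. Let $L$ be a connected component of the quiver on $K\setminus\{u\}$.

We claim that $u$ has exactly one neighbor in $L$. It has at least one, by connectedness. If it has more, take a shortest undirected path in $L$ among those joining two distinct neighbors of $u$. Together with $u$, it forms a cycle $Z$ without chords. Since $u$ is a source, the quiver on $Z$ is acyclic. Its $|Z|$ weights are at least $1$ by Lemma~\ref{lem:weights}, so the sum of all entries of $A(B_s|_Z)$ is nonpositive. This contradicts Lemma~\ref{lem:posdef}.

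Let $u_L$ be this neighbor. By induction, mutations in $L\setminus\{u_L\}$ turn the quiver on $L$ into a tree. At each step, the mutated vertex has no neighbor in $K\setminus L$. So, within $K$, only arrows with both ends in $L$ change. After doing this for each $L$, we have disjoint trees, each joined to $u$ by one arrow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(a)\Rightarrow(b)$]
By Proposition~\ref{prop:tree} with $K=I$, some $Q(B_s)$ is a tree. Its weights have the form $[m]$ by Lemma~\ref{lem:weights}, and $A(B_s)$ is positive definite by Lemma~\ref{lem:posdef}. By Proposition~\ref{prop:cox}~($a$), it is a Coxeter quiver.
\end{proof}

\section{The $C$-pattern of a Coxeter quiver}\label{sec:roots}
In the rest of the paper, we assume instead that $Q(B_o)$ is a Coxeter quiver for some $o\in\T$. In this section, we write $B=B_o$ and study the single pattern $\mathbf{C}^o$.

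\subsection{A total order on the roots}
In addition to the notation of Proposition~\ref{prop:cox}, put
\[
\Eu\beta\delta=\beta^\top(I_n-[B]_+)\delta,\qquad \omega(\beta,\delta)=\beta^\top B\delta.
\]
Then we have
\begin{equation}\label{eq:forms}
(\beta,\delta)=\Eu\delta\beta+\Eu\beta\delta,\qquad \omega(\beta,\delta)=\Eu\delta\beta-\Eu\beta\delta.
\end{equation}
In particular, $\Eu\beta\beta=1$ for every root $\beta$.

\begin{lemma}\label{lem:order}
There is a total order $\prec$ on $\Phi^+$ such that $\beta\prec\delta$ implies
\begin{equation}\label{eq:order}
\Eu\beta\delta\le0\le\Eu\delta\beta,\qquad\text{or equivalently,}\qquad\omega(\beta,\delta)\ge|(\beta,\delta)|.
\end{equation}
\end{lemma}
\begin{proof}
Repeat a fixed round on $I$, and let $i_1,i_2,\dots$ be the successive indices. Let $B^{(r)}$ be the matrix after $r$ mutations, and put $w_r=\rho_{i_r}\cdots\rho_{i_1}$. At a source $k$, the matrix $M$ of \eqref{eq:M} with $\varepsilon=1$ is the matrix of $\rho_k$. Hence $B=w_r^\top B^{(r)}w_r$.

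Since $\rho_k$ changes only the $k$th coordinate, a vector fixed by $w_n$ is fixed by every $\rho_k$, and so it is zero. Thus the finite $w_n$-orbit of any $\beta\in\Phi^+$ sums to zero, and there is a least $r=r(\beta)\ge1$ such that $w_r\beta$ is negative. By Proposition~\ref{prop:cox}~($b$), we have $w_{r-1}\beta=\be_{i_r}$. So $r(\beta)$ determines $\beta$, and we order $\Phi^+$ by increasing $r(\beta)$.

Let $\beta\prec\delta$. Put $r=r(\beta)$, $k=i_r$ and $v=w_{r-1}\delta$. Both $v$ and $\rho_kv$ are positive roots. Since $k$ is a source of $Q(B^{(r-1)})$, we have
\[
\omega(\beta,\delta)=\sum_j|b_{kj}|v_j,\qquad(\beta,\delta)=2v_k-\sum_j|b_{kj}|v_j.
\]
By \eqref{eq:forms}, this gives $\Eu\delta\beta=v_k\ge0$ and $\Eu\beta\delta=-(\rho_kv)_k\le0$.
\end{proof}

We extend $\prec$ to $\Phi$ as follows. The positive roots come first, and $-\beta\prec-\delta$ if and only if $\beta\prec\delta$ for $\beta,\delta\in\Phi^+$. For $\gamma\in\Phi^+$, put
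\[
H_\gamma=\{\beta\in\Phi\mid\gamma\prec\beta\prec-\gamma\}.
\]

\begin{corollary}\label{cor:half}
\textup{($a$)} The inequalities \eqref{eq:order} hold for all $\beta\prec\delta$ in $H_\gamma\cup\{\gamma\}$.
\\
\textup{($b$)} We have $\omega(\gamma,\beta)\ge0$ for $\beta\in H_\gamma$, and $\omega(\gamma,\beta)\le0$ for all other roots $\beta$.
\end{corollary}
\begin{proof}
For roots of the same sign, ($a$) is Lemma~\ref{lem:order}. Otherwise, $-\delta\prec\gamma\preceq\beta$ are positive roots, and $\omega(\beta,\delta)=\omega(-\delta,\beta)\ge|(\beta,\delta)|$. The claim ($b$) follows from ($a$) and $\Phi=H_\gamma\sqcup-H_\gamma\sqcup\{\pm\gamma\}$.
\end{proof}

\subsection{Triangularity of $C$-matrices}

\begin{definition}
A basis $\bc_1,\dots,\bc_n$ of $\R^n$ is \emph{triangular} if it consists of roots and $\Eu{\bc_j}{\bc_i}=0$ whenever $\bc_i\prec\bc_j$.
\end{definition}

\begin{example}
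For the quiver $1\to2$ of weight $1$, the order is $\be_1\prec\be_1+\be_2\prec\be_2$. The five sets of $c$-vectors are
\[
\{\be_1,\be_2\},\quad\{\be_1+\be_2,-\be_1\},\quad\{\be_2,-\be_1-\be_2\},\quad\{-\be_1,-\be_2\},\quad\{\be_1,-\be_2\}.
\]
Each is triangular for the form $\Eu\beta\delta=\beta_1\delta_1+\beta_2\delta_2-\beta_1\delta_2$.
\end{example}

\begin{proposition}\label{prop:roots}
\textup{($a$)} The columns of every $C^o_t$ form a triangular basis. In particular, $\mathbf{C}^o$ is sign-coherent.
\\
\textup{($b$)} The sequences of consecutive mutations at positive $c$-vectors of $\mathbf{C}^o$ have bounded length.
\\
\textup{($c$)} Every entry of every $B_t$ has the form $\pm[m]$.
\end{proposition}
\begin{proof}
($a$) The standard basis is triangular by \eqref{eq:order}, since $\Eu{\be_j}{\be_i}\le0$ for $i\ne j$. Assume the claim on the path from $o$ to $t$, and mutate the columns $\bc_j$ of $C^o_t$ at $k$. Write $\bc_k=\varepsilon\gamma$ with $\gamma\in\Phi^+$, and divide $I\setminus\{k\}$ into
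\[
I_-=\{j\mid\bc_j\prec\gamma\},\qquad I_0=\{j\mid\bc_j\in H_\gamma\},\qquad I_+=\{j\mid-\gamma\prec\bc_j\}.
\]
By Lemma~\ref{lem:dual}, we have $\varepsilon b_{kj;t}=\omega(\gamma,\bc_j)$. So \eqref{eq:c} and Corollary~\ref{cor:half}~($b$) give $\bc'_j=\bc_j$ for $j\in I_\pm$, and $\bc'_j=\bc_j+\varepsilon\omega(\gamma,\bc_j)\gamma$ for $j\in I_0$.

Let $j\in I_0$. Triangularity says that $\Eu{\bc_j}\gamma=0$ if $\varepsilon=1$, and $\Eu\gamma{\bc_j}=0$ if $\varepsilon=-1$. In both cases, \eqref{eq:forms} gives
\[
\bc'_j=\bc_j-(\gamma,\bc_j)\gamma,
\]
which is a root. It lies in $H_\gamma$, because either $\bc'_j=\bc_j$ or $\omega(\gamma,\bc'_j)=\omega(\gamma,\bc_j)>0$. Moreover, as $\Eu\gamma\gamma=1$, we obtain
\begin{equation}\label{eq:swap}
\Eu{\bc_j}\gamma=\Eu\gamma{\bc'_j}=0\ \text{ if }\varepsilon=1,\qquad
\Eu\gamma{\bc_j}=\Eu{\bc'_j}\gamma=0\ \text{ if }\varepsilon=-1.
\end{equation}

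We now check triangularity for each pair of new columns.
\begin{itemize}
\item Suppose that one index lies in $I_-$. The columns indexed by $I_-$ are unchanged and still precede all the others, and the span of the others is unchanged. So the required vanishing persists. The same argument applies to $I_+$, whose columns still come last.
\item For the pair $\{k,j\}$ with $j\in I_0$, the required vanishing is \eqref{eq:swap}, since $\bc'_k=-\varepsilon\gamma$.
\item Let $i,j\in I_0$ with $\bc'_i\prec\bc'_j$. By \eqref{eq:swap}, we have $\Eu{\bc'_j}{\bc'_i}=\Eu{\bc_j}{\bc_i}$. The left-hand side is nonnegative by Corollary~\ref{cor:half}~($a$). The right-hand side is zero if $\bc_i\prec\bc_j$, and otherwise it is nonpositive by the same corollary. Hence both sides vanish.
\end{itemize}

($b$) List the columns in increasing order. When $\varepsilon=1$, the above mutation keeps the initial segment indexed by $I_-$, and the next member of the list changes from $\gamma$ to a larger root. So the list increases lexicographically. There are only finitely many such lists.

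($c$) Let $i\neq j$. One of $\Eu{\bc_i}{\bc_j}$ and $\Eu{\bc_j}{\bc_i}$ is zero, so
\begin{equation}\label{eq:equal}
|b_{ij;t}|=|\omega(\bc_i,\bc_j)|=|(\bc_i,\bc_j)|.
\end{equation}
The roots in the plane spanned by $\bc_i,\bc_j$ have equal length and are permuted by their own reflections. Hence they are $2m$ equally spaced vectors for some $m\ge2$. On this plane, $\omega$ is a multiple of the area form. So there is $\kappa\geq 0$ such that two of these roots at an angle $\varphi\in(0,\pi)$ satisfy $|\omega(\beta,\delta)|=\kappa\sin\varphi$ and $(\beta,\delta)=2\cos\varphi$.

By Lemma~\ref{lem:order}, we have $|\omega(\beta,\delta)|\ge|(\beta,\delta)|$ for any two non-proportional roots. Thus $\kappa\ge2\cot\frac\pi m$. On the other hand, the angle $\varphi$ between $\bc_i$ and $\bc_j$ satisfies $\kappa=2|\cot\varphi|$ by \eqref{eq:equal}. As $\varphi$ is a multiple of $\frac\pi m$, it must be $\frac\pi m$ or $\pi-\frac\pi m$. Therefore $|b_{ij;t}|=[m]$.
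\end{proof}

\section{Change of the initial vertex}\label{sec:change}
In this section, we pass from $\mathbf{C}^o$ to $\mathbf{C}^s$ and $\mathbf{G}^s$ for an arbitrary $s\in\T$. Roots play no further role.

\subsection{Exchange graph with two frozen vertices}

\begin{definition}
An \emph{extension} of the $B$-pattern is a family of skew-symmetric matrices
\[
\hat B_t=\begin{pmatrix}B_t&-x_t^\top&-y_t^\top\\x_t&0&h_t\\y_t&-h_t&0\end{pmatrix}\in\mathrm{M}_{n+2}(\R)\qquad(t\in\T)
\]
with $\hat B_{t'}=\mu_k(\hat B_t)$ for $k$-adjacent $t,t'$. We write $t\sim t'$ if a single permutation of the indices in $I$ carries $\hat B_t$ to $\hat B_{t'}$ for all extensions. Let $\Gamma=\T/{\sim}$ be the quotient graph, and let $\bar t$ be the class of $t$.
\end{definition}

The rows $x,y$ of an extension are tropical points, and every pair of tropical points occurs. So $\bar t$ determines $C^s_t$ up to the order of its columns, for every $s$. The number $h_t$ depends only on $\bar t$. For $k$-adjacent $t,t'$, the rule \eqref{eq:mut} reads
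\begin{equation}\label{eq:h}
h_{t'}-h_t=[x_{k;t}]_+[-y_{k;t}]_+-[-x_{k;t}]_+[y_{k;t}]_+.
\end{equation}

A tropical point $x$ is \emph{generic} if $x_{k;t}\ne0$ for all $k,t$. Such a point orients $\T$: the edge labeled by $k$ leaves $t$ if $x_{k;t}>0$. We call the directed paths \emph{$x$-paths}. If a permutation $\sigma$ gives $t\sim t'$, it also identifies the $k$-adjacent vertex of $t$ with the $\sigma(k)$-adjacent vertex of $t'$, and it respects the orientation. So $x$ induces arrows on $\Gamma$, and a directed path in $\Gamma$ lifts to an $x$-path with any prescribed representative of its first, or of its last, vertex.

\begin{lemma}\label{lem:newman}
Let $x$ be generic, and suppose that the $x$-paths have bounded length.
\\
\textup{($a$)} If $x_s>0$, then there is a directed path in $\Gamma$ from $\bar s$ to every class.
\\
\textup{($b$)} If $x_s<0$, then there is a directed path in $\Gamma$ from every class to $\bar s$.
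\end{lemma}
\begin{proof}
Take two edges at a vertex $t$. By Proposition~\ref{prop:roots}~($c$) and Lemma~\ref{lem:polygon}~($b$), the line alternating their labels gives a closed walk of length $m+2$ in $\Gamma$. By Lemma~\ref{lem:polygon}~($a$), this walk consists of two directed paths, of lengths $m$ and $2$, with a common start and a common end. Hence two arrows leaving a class can be continued to a common class.

We now apply Newman's argument \cite{New42}. We claim that exactly one sink $\tau(a)$ can be reached from each $a\in\Gamma$, by induction on the maximal length of a directed path from $a$. This is clear if $a$ is a sink. If $a\to b$ and $a\to c$, then $b$ and $c$ lead to a common class $d$, and so $\tau(b)=\tau(d)=\tau(c)$. This proves the claim. The function $\tau$ is constant along arrows, and $\Gamma$ is connected. Thus there is only one sink, and every class leads to it. This proves ($b$). The same argument with all arrows reversed proves ($a$).
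\end{proof}

\begin{proposition}\label{prop:finite}
The graph $\Gamma$ is finite. Hence every $\mathbf{C}^s$ is finite.
\end{proposition}
\begin{proof}
Let $x_o=(1,\dots,1)$. Since $\mathbf{C}^o$ is sign-coherent, \eqref{eq:M} gives $x_t=x_oC^o_t$ by induction. So $x$ is generic, and the $x$-paths are the sequences of mutations at positive $c$-vectors of $\mathbf{C}^o$. Their lengths are bounded by Proposition~\ref{prop:roots}~($b$). By Lemma~\ref{lem:newman}~($a$), every class has a representative within a bounded distance from $o$.
\end{proof}

\subsection{Sign-coherence for every initial vertex}

\begin{lemma}\label{lem:compare}
Let $x$ and $y$ be generic.
\\
\textup{($a$)} The $x$-paths have bounded length. Thus Lemma~\ref{lem:newman} applies to every generic point.
\\
\textup{($b$)} If an $x$-path and a $y$-path start in the same class and end in the same class, then this $x$-path is also a $y$-path.
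\\
\textup{($c$)} If $x_s,y_s>0$ or $x_s,y_s<0$ for some $s$, then $x_{k;t}$ and $y_{k;t}$ have the same sign for all $k,t$.
\end{lemma}
\begin{proof}
($a$) Take a nonempty $x$-path starting at $t$, and an extension whose first additional row is $x$ and whose second one is $(-1,\dots,-1)$ at $t$. By \eqref{eq:h}, the number $h$ never decreases along the path, and it increases at the first step. So the path cannot return to $\bar t$. Hence every $x$-path has fewer than $|\Gamma|$ steps.

($b$) Take an extension with the rows $x,y$. By \eqref{eq:h}, a step of the $x$-path changes $h$ by $x_k[-y_k]_+\ge0$, while a step of the $y$-path changes it by $-[-x_k]_+y_k\le0$. The two total changes are equal, so all these terms vanish. Since $y$ is generic, we get $y_k>0$ at each step of the $x$-path.

($c$) Let $x_s,y_s>0$, and let $t\to t'$ be an edge oriented by $x$. By Lemma~\ref{lem:newman}~($a$), it is the last step of an $x$-path starting in $\bar s$, and there is also a $y$-path from the class of $s$ to that of $t'$. By ($b$), the point $y$ orients this edge in the same way. If $x_s,y_s<0$, use Lemma~\ref{lem:newman}~($b$) and paths from the class of $t$ to $\bar s$ instead.
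\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(b)\Rightarrow(a)$]
Finiteness is Proposition~\ref{prop:finite}. Since $\Gamma$ is finite, there are only finitely many distinct functions $x\mapsto x_{k;t}$. As a function of $x_s$, each is a coordinate of a homeomorphism of $\R^n$, so its zero set is closed and nowhere dense. Thus, for every $s$, the vectors $x_s$ with $x$ generic are dense in $\R^n$. Now fix $s,t\in\T$ and $k\in I$.

By Lemma~\ref{lem:compare}~($c$), the sign $\varepsilon$ of $x_{k;t}$ is the same for all generic $x$ with $x_s>0$. Letting $x_s$ tend to $\be_i^\top$, we obtain $\varepsilon(C^s_t)_{ik}\ge0$ for every $i$. Hence $\mathbf{C}^s$ is sign-coherent. Moreover, for such $x$, each step of an $x$-path is a mutation at a positive $c$-vector of $\mathbf{C}^s$.

Keep one such $x$, and let $y$ be any generic point with $y_t<0$. By Lemma~\ref{lem:newman}~($a$), there is an $x$-path from $s$ to some $t'\sim t$. By Lemma~\ref{lem:newman}~($b$), there is also a $y$-path from $\bar s$ to $\bar t$. So the $x$-path is a $y$-path by Lemma~\ref{lem:compare}~($b$). At each of its steps, $y$ and the $C$-matrix are multiplied by the same matrix $M$ of \eqref{eq:M}, with $\varepsilon=1$. Therefore $y_{t'}=y_sC^s_{t'}$, and permuting the columns gives $y_t=y_sC^s_t$. By Lemma~\ref{lem:dual}, this means $y_s=y_t(G^s_t)^\top$, that is,
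\[
y_{k;s}=\sum_{j\in I}(G^s_t)_{kj}\,y_{j;t}.
\]
By Lemma~\ref{lem:compare}~($c$), the sign of the left-hand side does not depend on the choice of $y$. Letting $y_t$ tend to $-\be_j^\top$ for each $j$, we see that the $k$th row of $G^s_t$ is sign-coherent.
\end{proof}

\end{document}
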